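# Stabbing rectangles: an efficient approximation scheme in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Stabbing, we are given $n$ axis-parallel rectangles and seek horizontal segments of minimum total length such that each rectangle has both vertical sides met by one segment. The best previous approximation scheme runs in time $(n/\varepsilon)^{O(1/\varepsilon^3)}$. We give a deterministic $(1+\varepsilon)$-approximation in time $n(\log n)^{\mathrm{poly}(1/\varepsilon)}\le 2^{\mathrm{poly}(1/\varepsilon)}n^{1+o(1)}$. The main tool is a rounding theorem for acyclic systems of monotone constraints. We also show that the problem becomes APX-hard when vertical segments are allowed too.

## 1. Introduction

### Previous results

Chan, van Dijk, Fleszar, Spoerhase and Wolff [1] introduced Stabbing and proved it NP-hard. Their main theorem is a constant-factor approximation. Eisenbrand, Gallato, Svensson and Venzin [2] gave an 8-approximation in time $O(n^5)$ and a quasi-polynomial approximation scheme. The best result known to us is the PTAS of Khan, Subramanian and Wiese [3], with running time $(n/\varepsilon)^{O(1/\varepsilon^3)}$. Its extension to certain polygons [4] has the same exponent.

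In HV-Stabbing, a rectangle may also be stabbed by a vertical segment meeting both horizontal sides. The constant factor of [1] for this variant was improved to $2+\varepsilon$ in [3]. That paper gives a PTAS for special cases and leaves the general case open. Recent hardness results such as [5] concern a different objective, the number of infinite lines.

### New results

Throughout, $n\ge4$ and $\log=\log_2$. Running time counts arithmetic operations and comparisons.

**Theorem 1.** For every $\varepsilon\in(0,1]$, a $(1+\varepsilon)$-approximation for Stabbing can be computed deterministically in time $n(\log n)^{O(1/\varepsilon^{26})}$.

For fixed $\varepsilon$ this is $n\,\mathrm{polylog}\,n$. Since $(\log n)^t\le 2^{t^2+(\log\log n)^2}$, it is also at most $2^{\mathrm{poly}(1/\varepsilon)}n^{1+o(1)}$. To our knowledge this is the first efficient PTAS for the problem, that is, the first whose exponent of $n$ does not depend on $\varepsilon$.

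Under the Exponential Time Hypothesis (ETH), the latter bound is optimal up to the degree of the polynomial and the factor $n^{o(1)}$; see Section 6. We have not optimized the exponent 26, and the bound of [3] remains smaller when $\varepsilon$ is very small relative to $n$.

**Theorem 2.** HV-Stabbing is APX-hard. Hence it has no PTAS unless P = NP.

### Method and credit

The algorithm of [3] guesses the heights of $\mathrm{poly}(1/\varepsilon)$ segments at once, each from polynomially many candidates. Heights cannot simply be rounded, because an arbitrarily small displacement can leave many rectangles unstabbed.

We express the requirements on heights as constraints $\theta_j\le g(\theta_i)$ with $g$ monotone. Theorem 3 produces polylogarithmically many candidate heights that nearly satisfy every satisfiable system of this kind. The few violated constraints are cheap to repair.

Several ingredients are known:

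- Shifted grids go back to [6, 7].
- Snapping endpoints, adding horizontal cuts, and a dynamic program that passes a few segments downward come from [2, 3].
- Shifting by fractions with an odd denominator appears in [8, 1].
- We use ball growing as in [9], and tables indexed by rounded costs as in knapsack approximation schemes.

## 2. Rounding monotone constraints

Let $\Omega=\{0,\dots,\top\}$, and let $G$ be a set of nondecreasing maps $\Omega\to\Omega$ that fix $\top$. For $g\in G$ put $g^*(z)=\min\{x:g(x)\ge z\}$. This map is nondecreasing, can be evaluated by binary search, and satisfies
$$z\le g(x)\iff g^*(z)\le x. \tag{1}$$

An *acyclic system* on $N$ variables is a finite list of constraints $\theta_j\le g(\theta_i)$ with $1\le i<j\le N$ and $g\in G$. Each constraint has a nonnegative weight.

**Theorem 3.** Given $G$, $Y_0\subseteq\Omega$, $N\ge2$ and $\eta\in(0,1)$, one can compute a set $Y$ with $Y_0\subseteq Y\subseteq\Omega$ and the following property. For every acyclic system on at most $N$ variables and every solution $\theta$ with values in $\Omega$, there is an assignment $\tilde\theta$ with values in $Y$ such that:

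1. $\operatorname{sgn}(\tilde\theta_i-z)=\operatorname{sgn}(\theta_i-z)$ for all $i$ and all $z\in Y_0$.
2. The constraints violated by $\tilde\theta$ carry at most an $\eta$ fraction of the total weight.

The size of $Y$ and the running time, counting an evaluation of a map in $G$ as one step, are at most
$$\big(2+|Y_0|+|G|+\log|\Omega|\big)^{O(\eta^{-3}\log^2N)}.$$

Note that $Y$ depends neither on the system nor on its solution.

We first prove a combinatorial lemma. A *test* is a predicate on intervals such that, if it passes on an interval, it passes on every interval containing that one.

**Lemma 4.** Let $I$ be an interval of at least two integers, and let $T\ge1$ tests be given. Let $\gamma\in(0,1)$, $J=\lceil2\ln(2T)/\gamma\rceil$ and $Q=(2N)^J$. In time polynomial in $Q$, $T$ and $\log|I|$, one can compute a set $L\subseteq I$ of size $O(Q\log|I|)$ that contains the endpoints of $I$ and has the following property.

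Let $x\in I\setminus L$, and let $a<x<b$ be its neighbours in $L$. Then there is a random sequence $t_1\ge\dots\ge t_N$ in $L$ such that, for every test passing on $[a,b]$ and every $i<N$, the test fails on $[t_{i+1},t_i]$ with probability at most $\gamma$.

*Proof.* Start with $X=I$ and with the endpoints of $I$ in $L$. While $|X|\ge Q$, perform the following round.

Split $X$ into $Q$ consecutive groups whose sizes differ by at most one. Add the minimum and maximum of each group to $L$. Regard the groups, in order, as the leaves of a complete $2N$-ary tree of depth $J$. The *hull* of a node is the smallest interval containing its groups. A test passes at a node if it passes on the hull.

Suppose test $\tau$ passes at leaf $\ell$. For $0\le j<J$, let $d_j(\tau,\ell)>0$ be the fraction of the children of the depth-$j$ ancestor of $\ell$ at which $\tau$ passes. Call $\ell$ *good* if $\prod_jd_j(\tau,\ell)\ge1/(2T)$ for every $\tau$ passing at $\ell$. End the round by removing all good groups from $X$.

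At least half of the leaves are good. To see this, fix $\tau$ and walk down from the root. At each step choose uniformly among the children at which $\tau$ passes, and stop if there is none. A passing leaf $\ell$ is reached with probability $1/(Q\prod_jd_j(\tau,\ell))$. These probabilities sum to at most 1, so at most $Q/(2T)$ passing leaves have product below $1/(2T)$. Now sum over $\tau$.

A round therefore removes at least $(Q/2)\lfloor|X|/Q\rfloor\ge|X|/4$ points, and there are $O(\log|I|)$ rounds. After the last one, add the remaining points of $X$ to $L$. Storing $X$ as a union of intervals gives the time bound.

A point $x\notin L$ was removed in some good group $\ell$, whose hull contains $[a,b]$. Choose $j\in\{0,\dots,J-1\}$ and $s\in\{1,\dots,N\}$ independently and uniformly. Number the children of the depth-$j$ ancestor of $\ell$ from the highest to the lowest. Let $t_i$ be the maximum of child $s+i$.

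Then $[t_{i+1},t_i]$ contains the hull of child $s+i$. So a test $\tau$ passing on $[a,b]$ fails on $[t_{i+1},t_i]$ with probability at most
$$\frac1J\sum_j2\big(1-d_j(\tau,\ell)\big)\le\frac2J\sum_j\ln\frac1{d_j(\tau,\ell)}\le\frac{2\ln(2T)}J\le\gamma.\qquad\square$$

*Proof of Theorem 3.* Put $\gamma=\eta/3$, $q=\lceil1/\gamma\rceil$ and $R=\lceil(4/\gamma)\ln(N+1)\rceil$. Let $\Phi$ consist of all compositions of at most $R+1$ maps of the form $g$ or $g^*$, including the identity. Each pair $(\varphi,\psi)\in\Phi^2$ defines a test, which passes on $[a,b]$ if $\varphi(a)\le\psi(b)$.

**Construction.** Add $0$ and $\top$ to $Y_0$. Obtain $Y_{h+1}$ from $Y_h$ in four steps.

1. Let $Z=Y_h\cup\{g^*(z):g\in G,\ z\in Y_h\}$.
2. Let $Z'$ consist of $Z$ and both members of every pair $t,t+1$ between which $\operatorname{sgn}(\varphi(\cdot)-z)$ changes, for some $\varphi\in\Phi$ and $z\in Z$. For each $(\varphi,z)$ there are at most two such pairs, and binary search finds them.
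3. Apply Lemma 4, with the tests above, to each interval between consecutive points of $Z'$. Let $Z''\supseteq Z'$ be the union of the resulting sets.
4. Let $Y_{h+1}=\{\varphi(z):\varphi\in\Phi,\ z\in Z''\}\supseteq Y_h$.

Output $Y=Y_q$. We have $|\Phi|\le(2|G|+1)^{R+1}$, so $Q=(2+|G|)^{O(\gamma^{-2}\log^2N)}$. Each of the $q$ iterations multiplies the size by at most $(|\Phi|\,Q\log|\Omega|)^{O(1)}$. This gives the stated size and time.

**Choosing an iteration.** Fix a system of total weight $\omega$ and a solution $\theta$. Call a constraint *$h$-loose* if $Y_h$ meets $[\theta_j,g(\theta_i)]$. This property is preserved as $h$ grows. So for some $h<q$, the constraints that are $(h+1)$-loose but not $h$-loose weigh at most $\gamma\omega$. Discard them.

Fix this $h$ and its sets $Z,Z',Z''$. Call a constraint *tight* if it is not $(h+1)$-loose.

**Clustering.** Consider the undirected multigraph formed by the tight constraints on the variables. Pick a vertex $o$. Let $V(t)$ be $\omega/N$ plus the weight of the edges inside the ball of radius $t$ around $o$. Take the first $t$ with $V(t+1)\le(1+\gamma/2)V(t)$. Since $\omega/N\le V\le\omega/N+\omega$, we have $t\le R$.

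Make this ball a cluster and discard the edges leaving it, which weigh at most $\gamma V(t)/2$. Repeat on the remaining graph. The values $V(t)$ of all clusters sum to at most $2\omega$, so we discard weight at most $\gamma\omega$.

**One parameter per cluster.** Take a breadth-first tree of a cluster, with root $o$. Let $a\le\theta_o\le b$ be the nearest points of $Z''$, with $a=b$ if $\theta_o\in Z''$. For each $i$ in the cluster we define a composition $\varphi_i$ of at most $R$ maps such that
$$\varphi_i(a)\le\theta_i\le\varphi_i(b). \tag{2}$$
Let $\varphi_o$ be the identity. Consider a tree edge $\theta_j\le g(\theta_i)$. Since it is tight, $Y_{h+1}$ misses $[\theta_j,g(\theta_i)]$.

- If $i$ is the parent, put $\varphi_j=g\circ\varphi_i$. Then $\theta_j\le g(\theta_i)\le\varphi_j(b)$. Also $\varphi_j(a)\le g(\theta_i)$ and $\varphi_j(a)\in Y_{h+1}$, so $\varphi_j(a)<\theta_j$.
- If $j$ is the parent, put $\varphi_i=g^*\circ\varphi_j$. From $\varphi_j(a)\le g(\theta_i)$ and (1) we get $\varphi_i(a)\le\theta_i$. Also $\varphi_j(b)\ge\theta_j$ and $\varphi_j(b)\in Y_{h+1}$, so $\varphi_j(b)>g(\theta_i)$. By (1), $\varphi_i(b)>\theta_i$.

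**Rounding a cluster.** If $a=b$, then (2) shows that all values in the cluster already lie in $Y_{h+1}$, and we keep them.

Otherwise $\theta_o$ lies strictly between consecutive points $a',b'$ of $Z'$. Take the random sequence of Lemma 4 for $I=[a',b']$ and $x=\theta_o$, and set
$$\tilde\theta_i=\varphi_i(t_i)\in Y_{h+1}.$$

Let $\theta_j\le g(\theta_i)$ be a tight constraint inside the cluster. By (2), the test $(\varphi_j,g\circ\varphi_i)$ passes on $[a,b]$. With probability at least $1-\gamma$ it passes on $[t_{i+1},t_i]$. In that case, since $j>i$,
$$\tilde\theta_j=\varphi_j(t_j)\le\varphi_j(t_{i+1})\le g(\varphi_i(t_i))=g(\tilde\theta_i).$$

**Comparisons with $Z$ are preserved.** In a rounded cluster we have $b'-a'\ge2$. By step 2, $\operatorname{sgn}(\varphi_i(t)-z)$ is therefore constant for $t\in[a',b']$, for every $z\in Z$. By (2), this constant is $\operatorname{sgn}(\theta_i-z)$. So in every cluster, $\tilde\theta_i$ and $\theta_i$ compare identically with all points of $Z$. This proves property 1.

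An $h$-loose constraint has some $z\in Y_h$ with $\theta_j\le z$ and $g^*(z)\le\theta_i$. Both $z$ and $g^*(z)$ belong to $Z$, so the constraint remains satisfied.

The expected violated weight is thus at most $3\gamma\omega=\eta\omega$, and some outcome has property 2. $\square$

## 3. A tree formulation of Stabbing

Let $k$ be the least power of two with $k\ge40/\varepsilon$, and put
$$m=k^2,\qquad K=2k^3,\qquad M=2^mK.$$
Call a quantity *small* if it is at most $(\log n)^{O(k^{26})}$.

### Preprocessing

Discard rectangles of width zero, which cost nothing. Translate the connected components of the union of the $x$-projections so that they abut. Segments can be cut into pieces that stay within components, so the optimum is unchanged.

Scale so that the largest width is $kn$, and round all projections outward to integers. An optimal solution has at most $n$ segments and length at least $kn$, so rounding costs a factor of at most $1+2/k$. Replace the $y$-coordinates by their ranks.

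Each rectangle is now $r=I_r\times[b_r,t_r]$, with $I_r\subseteq[0,kn^2]$ and $1\le b_r\le t_r\le2n$. Let OPT denote the optimum of this instance, and put $\top=2n+1$.

### The tree

Let $H$ be least with $2^H>(k+1)kn^2$. The algorithm tries all $\sigma\in\{0,\dots,k\}$ and $\mu\in\{0,\dots,m-1\}$. Put $\xi=-\sigma2^H/(k+1)$.

The *cells* of level $i\le H$ are the intervals $[\alpha,\alpha+2^i)$ with $\alpha\in\xi+2^i\mathbb Z$. The *span* of such a cell is $[\alpha,\alpha+2^{i+1}]$. The level-$i$ grid is $\Gamma_i=\xi+(2^i/k^2)\mathbb Z$. The root cell $[\xi,\xi+2^H)$ contains $[0,kn^2]$.

The *level* of an interval $I\subseteq[0,kn^2]$ of length at least 1 is the integer $i$ with $2^i/(2k)<|I|\le2^i/k$. It lies between $\log k$ and $H$.

If $I_r$ has level $i$, the *type* of $r$ is the pair consisting of $i$ and the outward rounding of $I_r$ to $\Gamma_i$. This rounded interval is the span of the type. Attach the type as a leaf to the level-$i$ cell containing its left endpoint. That cell also contains the left endpoint of $I_r$.

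Our tree consists of the types that occur and their ancestor cells. We regard each rectangle as lying below its type. The span of a child is contained in the span of its parent. Write $W_u$ for the length of the span of node $u$.

*Mark* the root, all leaves, and all cells whose level is congruent to $\mu$ modulo $m$. The *region* of a marked cell $v$ consists of $v$ and the unmarked cells whose nearest marked ancestor is $v$. The *ports* of $v$ are the marked children of the cells in its region. A region has at most $m$ levels and $2^{O(k^2)}$ cells and ports.

### Moves

A *move* $(u,A,z)$ consists of a node $u$, an interval $A$ and a height $z\in\Omega$. It stands for the segment $A\times\{z\}$ and costs $|A|$.

- If $u$ is a leaf, $A$ must be its span.
- If $u$ is a level-$i$ cell, $A$ may be any subinterval of its span with distinct endpoints in $\Gamma_i$.

The move is *full* if $A$ is the span of $u$. A move at $u$ costs at least $W_u/(2k^2)$ and at least $1/k$.

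A move at a cell $u$ in the region of $v$ *covers* a port $p$ of $v$ if $p$ is below $u$ and $A$ contains the span of $p$. A move *serves* a rectangle $r$ if $z\in[b_r,t_r]$ and the move either is at the type of $r$ or covers a port above $r$. A move that serves $r$ stabs it.

We need two estimates. First, every move at a cell in the region of $v$, and every port $p$ of $v$, satisfy
$$|A|\ge kW_v/M,\qquad W_p\ge W_v/M. \tag{3}$$
Indeed, all grid steps in the region are at least $2^{-m}W_v/(2k^2)=kW_v/M$.

Second, for every such move,
$$\sum_{p\text{ covered}}W_p\le2k^4|A|. \tag{4}$$
To see this, take a point on no grid. The ports that are cells all have the same level, so the point lies in at most two of their spans. The span of a type has at most $k+1$ grid steps, so the point lies in at most $1+\dots+(k+1)\le k^2$ spans of types per level. The total is at most $2+mk^2\le2k^4$. Integrating over $A$ gives (4).

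### Windows

A rectangle $r$ *lies in the window* $(y,y')$ if $y<b_r\le t_r<y'$.

**Observation 5.** Let $y=z_0,z_1,\dots,z_t=y'$ be heights in any order. If $r$ lies in $(y,y')$, then either $z_i\in[b_r,t_r]$ for some $0<i<t$, or $r$ lies in some window $(z_{i-1},z_i)$.

*Proof.* Consider the first $i$ with $z_i\ge b_r$. $\square$

For a marked node $p$, let $\mathcal R_p(y,y')$ be the set of rectangles below $p$ that lie in $(y,y')$. Let $F_p(y,y')$ be the minimum cost of serving them by moves in the subtree of $p$. It is zero when $y'\le y+1$, and it cannot decrease when the window grows. Moreover,
$$F_p(y,z)+F_p(z,y')\le F_p(y,y')\quad\text{for }y\le z\le y', \tag{5}$$
$$F_p(y,y')\le F_p(y,z)+W_p+F_p(z,y')\quad\text{for all }y,z,y'. \tag{6}$$
For (5), split a solution by height. For (6), add a full move at $p$ of height $z$ and apply Observation 5.

**Lemma 6.** For some $\sigma$ and $\mu$, we have $F_{\rm root}(0,\top)\le(1+12/k)(1+2/k)\,\mathrm{OPT}$.

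*Proof.* Choose $\sigma$ and $\mu$ independently and uniformly. Take an optimal solution whose segments have distinct integer endpoints in $[0,kn^2]$ and heights in $\Omega$.

Let $I\times\{z\}$ be one of its segments, where $I$ has level $i$. Let $i'<i$ be the largest integer congruent to $\mu$ modulo $m$. Extend $I$ by $2^{i'+1}$ on both sides and round outward to $\Gamma_i$, obtaining $A$. For each level-$i$ cell $u$ of the tree that meets $I$, use the move $(u,A\cap\operatorname{span}(u),z)$.

Suppose the segment stabs $r$. Then $I_r\subseteq I$ has level at most $i$, so $r$ is below one of these cells $u$. Let $p$ be the first marked node strictly below $u$ on the path to $r$. If $p$ is a leaf, its span lies in $A$ because its grid refines $\Gamma_i$. Otherwise $p$ is a level-$i'$ cell meeting $I$, and its span lies in $A$ because of the extension. So $r$ is served.

The difference $i-i'$ is uniform in $\{1,\dots,m\}$. We have $|A|\le|I|+2^{i'+2}+2^{i+1}/k^2$. This bound does not depend on $\sigma$, and its expectation is at most $|I|+6\cdot2^i/k^2\le(1+12/k)|I|$.

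We use at most two moves for the segment, and two only if $I$ contains a level-$i$ cell boundary. All such boundaries are multiples of $2^i/(k+1)$. Since $k+1$ is odd, each multiple is a boundary for exactly one $\sigma$. The interval $I$ contains at most two multiples, so the expected number of moves is at most $1+2/k$. Multiply the two bounds and sum over the segments. $\square$

## 4. Solving one window

Put $d=\lceil\log|\Omega|\rceil$ and $\delta=1/(k(d+3)(H+1))$. The set $\mathcal C$ of *budgets* consists of $0$ and the numbers $(1+\delta)^i/k$ for $i\ge0$, up to the first one exceeding $2nW_{\rm root}$. Both $1/\delta$ and $|\mathcal C|$ are $(k\log n)^{O(1)}$. Every nonzero value of $F_p$ lies in $[1/k,\,nW_{\rm root}]$.

For $1\le\lambda\le2$, a *$\lambda$-table* for a marked node $p$ consists of nondecreasing maps $\rho_{p,c}:\Omega\to\Omega$, one for each $c\in\mathcal C$, such that:

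- **(T1)** $F_p(y,\rho_{p,c}(y))\le c$.
- **(T2)** If $\lambda F_p(y,y')\le c$, then $y'\le\rho_{p,c}(y)$.

Thus $\rho_{p,c}(y)$ approximates how far up one can get from $y$ with budget $c$. By (T2), these maps fix $\top$. Our tables will be step functions, evaluated by binary search. Define
$$f_p(y,y')=\min\{c\in\mathcal C:y'\le\rho_{p,c}(y)\}.$$
With $\lambda'=(1+\delta)\lambda$, we have
$$F_p\le f_p\le\lambda'F_p. \tag{7}$$

Fix a marked cell $v$ whose ports have $\lambda$-tables, where $\lambda\ge1+3/k$ and $\lambda'\le2$. Call the moves at cells of its region *own moves*. For a set $S$ of moves in the subtree of $v$, let $\operatorname{own}(S)$ be the cost of its own moves and $\operatorname{rest}(S)$ the cost of the others.

Call $S$ *light* if it has at most $M$ own moves and total cost at most $W_v/\delta$. Define
$$U(y,y')=\min\big\{(1+2/k)\operatorname{own}(S)+\lambda'\operatorname{rest}(S):\ S\text{ is light and serves }\mathcal R_v(y,y')\big\},$$
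with $\min\emptyset=\infty$. This function cannot decrease when the window grows.

**Lemma 7.** Given $y,y'$, one can compute in small time a value $B(y,y')$ with $F_v(y,y')\le B(y,y')\le U(y,y')$.

*Proof.* If $y'\le y$, return $0$. Assume from now on that $y<y'$.

**Step 1: anchors.** For each port $p$, let $c_p\le2W_p$ be the least budget that is at least $W_p$. Define the *anchors* of $p$ by $a_0=y$ and $a_{i+1}=\min\{y',\rho_{p,c_p}(a_i)\}$. By (T2), they increase strictly until some $a_t=y'$. By (T1),
$$F_p(a_i,a_{i+1})\le2W_p. \tag{8}$$

If $i+2\le t$, then $a_{i+2}>\rho_{p,c_p}(a_i)$, so $F_p(a_i,a_{i+2})>W_p/2$ by (T2). Hence $F_p(y,y')\ge\lfloor t/2\rfloor W_p/2$ by (5).

If $U(y,y')$ is finite, take a light solution and replace its own moves by full moves at $p$. With (3), this gives $F_p(y,y')\le W_v/\delta+MW_p\le2MW_p/\delta$. So $t\le8M/\delta+1$. If some port needs more steps than this, we stop and return $\infty$.

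**Step 2: candidate heights.** Let $Y_0$ be the set of all anchors, and let $G$ be the set of all maps $\rho_{p,c}$ of the ports. Compute $Y$ by Theorem 3 with
$$N=2M+2,\qquad\eta=1/(96k^5).$$
Here $|Y_0|,|G|\le(\log n)^{O(k^2)}$ and $\eta^{-3}\log^2N=O(k^{19})$. Thus $|Y|\le(\log n)^{O(k^{21})}$.

**Step 3: a cheap plan exists on $Y$.** A *plan* is a sequence of own moves, not necessarily sorted by height. For a port $p$, list $y$, then the heights of the moves covering $p$ in plan order, and then $y'$. Consecutive pairs in this list are the *gaps* of $p$. The *value* of the plan is the cost of its moves plus
$$\sum_p\ \sum_{\text{gaps }(z,z')\text{ of }p}f_p(z,z').$$
A plan is *sparse* if, for each cell $u$, every contiguous part without a full move at $u$ has at most $K$ moves at $u$.

We claim that, if $U(y,y')$ is finite, some sparse plan with heights in $Y$ has value at most $U(y,y')$.

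Let $S$ attain $U(y,y')$. All its heights lie strictly between $y$ and $y'$. Sort its own moves by height. For each cell $u$, insert a full move at $u$ directly after every $K$-th original move at $u$, at the same height. Any $K$ moves at $u$ cost at least $kW_u$. So we obtain a sparse plan with at most $2M$ moves, whose moves cost at most $(1+1/k)\operatorname{own}(S)$.

A rectangle below $p$ that lies in a gap of $p$ is not served by an own move. It is therefore served by a move of $S$ in the subtree of $p$, at a height strictly inside that gap. The gaps of $p$ are disjoint, so
$$\sum_p\sum_{\text{gaps}}F_p(z,z')\le\operatorname{rest}(S). \tag{9}$$

Now form an acyclic system whose variables are $y$, the heights in plan order, and $y'$. Consider each port $p$ covered by at least one move. For each of its gaps $(z,z')$, impose on the two corresponding variables the constraint
$$z'\le\rho_{p,c}(z),\quad\text{with }c\text{ fixed to the current value }f_p(z,z'),$$
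and give it weight $W_p$. The current heights satisfy this system.

A port covered by $j\ge1$ moves has $j+1\le2j$ gaps. By (4), the total weight is at most $4k^4(1+1/k)\operatorname{own}(S)\le8k^4\operatorname{own}(S)$.

Round the heights by Theorem 3, keeping the order of the sequence, so that the plan stays sparse. The values $y,y'\in Y_0$ do not change. In particular, ports covered by no move are unaffected.

Suppose a gap $(z,z')$ becomes $(\tilde z,\tilde z')$. If its constraint still holds, then
$$f_p(\tilde z,\tilde z')\le f_p(z,z')\le\lambda'F_p(z,z').$$
Suppose instead that it is violated. No height has crossed an anchor, so (8) gives $F_p(\tilde z,z)\le2W_p$ and $F_p(z',\tilde z')\le2W_p$. Applying (7), and (6) twice, yields
$$f_p(\tilde z,\tilde z')\le\lambda'\big(F_p(z,z')+6W_p\big)\le\lambda'F_p(z,z')+12W_p.$$
The violations thus add at most $12\eta\cdot8k^4\operatorname{own}(S)=\operatorname{own}(S)/k$. Together with (9), this proves the claim.

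**Step 4: dynamic programming.** All heights in this step lie in $Y$. A state $(u,a,P,b)$ consists of:

- a cell $u$ of the region, or a port $u$;
- two heights $a$ and $b$;
- a sequence $P$ of own moves at proper ancestors of $u$, with at most $K$ moves at each.

For a port $p$, list $a$, the heights of the moves of $P$ covering $p$, and $b$. Let $D(p,a,P,b)$ be the sum of $f_p$ over consecutive pairs in this list. For a cell $u$ of the region, put
$$E(u,a,P,b)=\min_{P'}\Big[\text{cost of the inserted moves}+\sum_{u'\text{ child of }u}D(u',a,P',b)\Big],$$
$$D(u,a,P,b)=\min\Big[(t-1)W_u+\sum_{i=1}^tE(u,z_{i-1},P_i,z_i)\Big].$$
In the first formula, $P'$ is obtained by inserting at most $K$ moves at $u$ anywhere into $P$. The second minimum is over $t\ge1$, sequences $a=z_0,\dots,z_t=b$, and splittings $P=P_1\cdots P_t$ into possibly empty contiguous parts. It buys full moves at $u$ at the heights $z_1,\dots,z_{t-1}$. This minimum is a shortest-path problem with nonnegative weights on pairs (height, position in $P$).

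Return $B(y,y')=D(v,y,\emptyset,y')$. There are $(k|Y|)^{O(mK)}$ states and $mK=2k^5$, so the running time is small.

By induction, using Observation 5 and (7), the moves paid for in a state, together with $P$, serve all rectangles below $u$ that lie in $(a,b)$. Hence $B\ge F_v$.

Conversely, take a sparse plan with heights in $Y$. Split it at the full moves at $v$. In each part, insert the at most $K$ moves at $v$ that the part contains. Pass the part to every child, which treats it in the same way. These are legal choices in the recurrences. They pay for each move once, and the pairs evaluated at a port are exactly its gaps. So $B$ is at most the value of the plan, and Step 3 gives $B\le U$. $\square$

## 5. Building the tables

We keep the assumptions on $v$ from Section 4. The *price* of a subdivision $y=z_0<\dots<z_t=y'$ is
$$(t-1)W_v+\sum_{i=1}^tU(z_{i-1},z_i).$$

**Lemma 8.** Every window with $y<y'$ has a subdivision of price at most $(1+\delta)^2\lambda F_v(y,y')$.

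*Proof.* Let $S$ attain $F_v(y,y')$. Given $z_i$, let $z_{i+1}$ be the least $z$ with $z_i<z<y'$ such that the moves of $S$ with heights in $(z_i,z]$ do not form a light set. If there is none, put $z_{i+1}=y'$. The moves with heights strictly between $z_i$ and $z_{i+1}$ form a light set serving $\mathcal R_v(z_i,z_{i+1})$.

By (3), a set $S'$ that is not light satisfies $W_v\le\operatorname{own}(S')/k+\delta\operatorname{cost}(S')$. The $t-1$ such sets found above are disjoint. So the price is at most
$$(1+3/k)\operatorname{own}(S)+\lambda'\operatorname{rest}(S)+\delta\operatorname{cost}(S)\le(\lambda'+\delta)F_v(y,y').$$
Finally, $\lambda'+\delta\le(1+\delta)^2\lambda$. $\square$

**Lemma 9.** Let $n_v$ be the number of rectangles below $v$. A $(1+\delta)^{d+2}\lambda$-table for $v$ can be computed in time $n_v$ times a small factor.

*Proof.* Call $\top$ and the numbers $b_r-1$, for $r$ below $v$, *starts*. If $y^+$ is the least start with $y^+\ge y$, then $\mathcal R_v(y,y')=\mathcal R_v(y^+,y')$. We therefore store each map only at the starts, and use its value at $y^+$ for $y$.

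For each start $y$ and budget $c$, find $y'\ge y$ such that $B(y,y')\le c$ and either $y'=\top$ or $B(y,y'+1)>c$. Binary search does this even if $B$ is not monotone, because $B(y,y)=0$. Since $U\ge B$ and $U$ is monotone, every $y''$ with $U(y,y'')\le c$ satisfies $y''\le y'$.

Let $\rho^0_c(y)$ be the largest value found for budget $c$ at any start up to $y$. These maps are nondecreasing and satisfy (T1). Moreover, $U(y,y'')\le c$ implies $y''\le\rho^0_c(y)$.

For $0\le j<d$, define pointwise
$$\rho^{j+1}_c=\max\Big(\{\rho^j_c\}\cup\{\rho^j_{c_2}\circ\rho^j_{c_1}:\ c_1,c_2\in\mathcal C,\ c_1+c_2+W_v\le c\}\Big).$$
Monotonicity is preserved, and so is (T1), by (6).

We claim that $y'\le\rho^j_c(y)$ whenever $(y,y')$ has a subdivision with at most $2^j$ parts and price at most $c/(1+\delta)^j$. For a single part this follows from the property of $\rho^0$.

Otherwise, split the subdivision into two halves with at most $2^{j-1}$ parts each and prices $V_1,V_2$. Round $(1+\delta)^{j-1}V_i$ up to a budget $c_i$. Each $V_i$ is zero or at least $1/k$, so
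$$c_1+c_2+W_v\le(1+\delta)^j(V_1+V_2+W_v)\le c.$$
The claim follows by induction and monotonicity.

Every subdivision has at most $2^d$ parts. By Lemma 8, the maps $\rho_{v,c}=\rho^d_c$ satisfy (T2) with the stated factor when $y<y'$. When $y'\le y$, (T2) holds because $U(y,y')=0$. The work per start is small. $\square$

The same construction handles a leaf $v$. Set $B=U=0$ if $\mathcal R_v(y,y')$ is empty, and $B=U=\infty$ otherwise. Emptiness is tested by sorting the rectangles by $b_r$ and storing suffix minima of $t_r$. The heights of an optimal solution give a subdivision of price $F_v(y,y')$. So we obtain a $(1+\delta)^d$-table, which is also a $(1+3/k)$-table.

### Proof of Theorem 1

For each pair $(\sigma,\mu)$, compute the tables from the leaves upward, starting with $\lambda=1+3/k$. A root-to-leaf path has at most $H+1$ marked cells. So every factor $\lambda$ or $\lambda'$ that occurs is at most
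$$(1+3/k)(1+\delta)^{(d+3)(H+1)}\le(1+3/k)e^{1/k}<2,$$
as Section 4 requires.

Choose the pair $(\sigma,\mu)$ minimizing $f_{\rm root}(0,\top)$. By the preprocessing, Lemma 6 and (7), this value exceeds the original optimum by a factor of at most
$$(1+2/k)^2(1+12/k)(1+3/k)e^{1/k}\le e^{20/k}\le e^{\varepsilon/2}\le1+\varepsilon.$$

There are $O(k^3)$ pairs $(\sigma,\mu)$. For each, the numbers $n_v$ over all marked nodes sum to at most $n(H+2)$. The total time is therefore $n$ times a small factor.

It remains to output the segments. Back-pointers in the tables and dynamic programs implicitly describe a feasible set of moves of cost at most $f_{\rm root}(0,\top)$. We do not expand this set. Instead, each rectangle follows the pointers. At every split, Observation 5 gives either a move serving it or a subwindow in which it lies. This takes $O(H(d+m))$ steps, each of small time.

The at most $n$ moves found form a subset of the implicit solution and serve all rectangles. To undo the preprocessing, keep for each rectangle the piece of its segment within its own component, remove duplicates, and restore the coordinates. $\square$

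## 6. Lower bounds

### Dependence on $\varepsilon$

The following argument is standard. The NP-hardness reduction of [1], from Planar Vertex Cover, uses polynomially bounded integer coordinates. So a 3-SAT formula of length $s$ reduces to a Stabbing instance whose optimum is an integer at most $s^c$, for a constant $c$. Taking $\varepsilon=1/(2s^c)$ solves this instance exactly.

A scheme running in time $2^{(1/\varepsilon)^\beta}n^{O(1)}$ with $\beta<1/c$ would thus decide 3-SAT in time $2^{o(s)}$. This contradicts ETH [10].

### Proof of Theorem 2

Minimum Vertex Cover is APX-hard on cubic graphs [11]. Let $\mathcal G$ be a cubic graph with vertices $1,\dots,\nu$ and edges numbered $1,\dots,\ell$. Write $\operatorname{vc}$ for the size of a minimum vertex cover.

**A subdivided graph.** We build a graph $\mathcal G'$ whose vertices are symbols $\mathsf H(p)$ and $\mathsf V(p)$ with $p\in\mathbb Z^2$. Vertex $i$ becomes $\mathsf H(i,4i)$. Assign the rows $4i-1$, $4i$ and $4i+1$ to its three incident edges. Assign the column $c_e=\nu+1+e$ to edge $e$.

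If $e$ has row $y$ at vertex $i$, add the path
$$\mathsf H(i,4i),\ \mathsf H(i,y),\ \mathsf V(i,y),\ \mathsf V(c_e,y),\ \mathsf H(c_e,y)\qquad\text{if }y\ne4i,$$
$$\mathsf H(i,4i),\ \mathsf V(i,y),\ \mathsf V(\nu+1,y),\ \mathsf V(c_e,y),\ \mathsf H(c_e,y)\qquad\text{if }y=4i.$$
Finally, join the two $\mathsf H$-vertices in each column $c_e$.

Each edge of $\mathcal G$ has become a path with nine edges. Covering this path takes at least four internal vertices, and at least five if neither end is chosen. Four suffice if an end is chosen. Hence $\operatorname{vc}(\mathcal G')=\operatorname{vc}(\mathcal G)+4\ell$, and a cover of $\mathcal G'$ of size $s$ yields a cover of $\mathcal G$ of size at most $s-4\ell$.

Every edge of $\mathcal G'$ is of one of three kinds:

- a *turn* $\mathsf H(p)\mathsf V(p)$;
- a *column link* between consecutive $\mathsf H$-vertices of a column;
- a *row link* between consecutive $\mathsf V$-vertices of a row.

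**The rectangles.** Put $\Delta=9\ell+2$ and $Q_p=\Delta p+[0,1]^2$. Represent a turn at $p$ by $Q_p$. Represent a link between $p$ and $q$ by the convex hull of $Q_p\cup Q_q$.

A horizontal unit segment across $Q_p$ stabs the rectangles of all edges at $\mathsf H(p)$. A vertical one does the same for $\mathsf V(p)$. So a vertex cover of size $s$ gives a solution of length $s$.

Conversely, consider a solution of length $s$. We may assume $s\le9\ell$, since one unit segment per rectangle is feasible. A horizontal segment is then too short to stab a row link, or to stab rectangles from two different columns. If it stabs anything, its length is at least 1, and it stabs only turns and column links of one column.

If the segment meets $Q_p$ for a vertex $\mathsf H(p)$ of that column, all these edges are incident to $\mathsf H(p)$. Otherwise it stabs just one link. In either case, one vertex covers all the edges it stabs. Vertical segments are symmetric. We thus obtain a vertex cover of $\mathcal G'$ of size at most $s$.

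The optimum length is therefore $\operatorname{vc}(\mathcal G)+4\ell$. This is at most $13\operatorname{vc}(\mathcal G)$, because $\ell\le3\operatorname{vc}(\mathcal G)$. So a $(1+\varepsilon)$-approximation for HV-Stabbing gives a $(1+13\varepsilon)$-approximation for Vertex Cover on cubic graphs. $\square$
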